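\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\title{A least squares proof of the cap covering theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite family of spherical caps is \textit{non-separable} if every great sphere that misses all the caps leaves them on one side. Polyanskii proved that a non-separable family of total radius $\alpha<\pi/2$ lies in a single cap of radius $\alpha$. We give a short self-contained proof, which consists of minimizing one weighted sum of squared distances.

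The proof also shows that the covering cap can be centered at the intrinsic center of mass of the family, just as in the Euclidean theorem of Goodman and Goodman.
\end{abstract}

\maketitle

\section{Introduction}

A finite family of balls in $\mathbb R^d$ is \textit{non-separable} if every hyperplane that misses all the balls leaves them on one side. Goodman and Goodman~\cite{GG} answered a question of Erd\H{o}s about such families.

\begin{theorem}[A.\,W.~Goodman, R.\,E.~Goodman, 1945]
\label{theorem:goodman}
Every non-separable family of disks with radii $r_1,\dots,r_n$ lies in a disk of radius $r_1+\dots+r_n$.
\end{theorem}

Their covering disk is centered at the center of mass of the given centers, weighted by the radii. The same choice works in every dimension and for every norm; see the survey of Bezdek and L\'angi~\cite{BL}. This note gives a simple proof of the spherical version of Theorem~\ref{theorem:goodman}, again with a center of mass.

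Let $S\subset\mathbb R^{d+1}$, $d\geq 1$, be the unit sphere, and let $\delta(\bx,\by)=\arccos\langle\bx,\by\rangle$ be the spherical distance. The \textit{cap} with center $\bu\in S$ and radius $r$ is the set $\{\bz\in S:\delta(\bu,\bz)\leq r\}$. A \textit{great sphere} is a section of $S$ by a hyperplane through the origin. It is \textit{avoiding} for a family of caps if it is disjoint from each of them. A finite family of caps is \textit{non-separable} if no avoiding great sphere has caps on both sides.

\begin{theorem}[Polyanskii~\cite{Pol}]
\label{theorem:main}
Let $D_1,\dots,D_n$ be a non-separable family of caps with radii $\alpha_1,\dots,\alpha_n$, and suppose that $\alpha:=\alpha_1+\dots+\alpha_n<\pi/2$. Then some cap of radius $\alpha$ contains $D_1,\dots,D_n$.
\end{theorem}

The question was raised by Jiang and Polyanskii~\cite[Conjecture~3]{JP} in their work on Fejes T\'oth's zone conjecture. Here a \textit{zone} of width $2r$ is the closed $r$-neighborhood of a great sphere. Theorem~\ref{theorem:main} strengthens their main result, for which there is now also a polynomial proof~\cite{OM,Zhao,GKP}.

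\begin{theorem}[Jiang, Polyanskii, 2017]
\label{theorem:zones}
Finitely many zones of total width less than $\pi$ cannot cover $S$.
\end{theorem}

The only earlier proof of Theorem~\ref{theorem:main} known to us is the original one. It passes from caps to zones and reduces the number of zones inductively, using the merging lemma \cite[Lemma~4]{JP}. It then combines Bang's lemma~\cite{Bang} with an analysis, following Balitskiy~\cite{Bal}, of the farthest point Voronoi diagram of $2^n$ signed sums of vectors.

We replace all these steps by one extremal choice. Among the pairs of points at a fixed distance slightly larger than $2\alpha$, we take the pair that best approximates the centers of the caps in the weighted least squares sense. The bisector of this pair turns out to be avoiding. By non-separability, one point of the pair is then nearer to all the caps, so the other point can be moved freely around it. The resulting bisectors enclose the covering cap.

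The exchange step in our argument is modeled on Bang's sign change. It is also akin to Hartigan's rule in $k$-means clustering, which Telgarsky and Vattani~\cite{TV} showed to leave a gap between clusters. The point that we obtain is an intrinsic (Fr\'echet, or Karcher~\cite{Kar}) mean. On the circle, Hotz and Huckemann~\cite{HH} used a related computation to show that little mass can lie near the antipode of such a mean. None of the results cited above is used in the proof.

\section{Two centers instead of one}

We need two inequalities for squared distances, both of which have Euclidean counterparts that are identities. The first is a form of the standard semiconcavity of the squared distance in non-negative curvature.

\begin{lemma}
\label{lemma:rotation}
Let $\rho_t$ be the rotation of $\mathbb R^{d+1}$ by the angle $t$ in a fixed oriented $2$-dimensional subspace $E$, acting identically on $E^\perp$. For any $\bp,\bu\in S$, there is $\lambda\in\mathbb R$ such that
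\[
\delta(\bp,\rho_t\bu)^2\leq\delta(\bp,\bu)^2+\lambda t+t^2\quad\text{for all }t\in\mathbb R.
\]
\end{lemma}

\begin{proof}
We have $\rho_t=e^{tJ}$, where $J$ is the orthogonal projection onto $E$ followed by a quarter turn. Let $\gamma:[0,1]\to S$ be a shortest arc from $\bp$ to $\bu$ with constant speed $|\gamma'|=\delta(\bp,\bu)$. The curve $s\mapsto\rho_{st}\gamma(s)$ joins $\bp$ to $\rho_t\bu$ on $S$ and has speed $|\gamma'+tJ\gamma|$. By the Cauchy--Schwarz inequality and $|J\gamma|\leq1$,
\[
\delta(\bp,\rho_t\bu)^2\leq\int_0^1|\gamma'+tJ\gamma|^2\,ds\leq\delta(\bp,\bu)^2+2t\int_0^1\langle\gamma',J\gamma\rangle\,ds+t^2.\qedhere
\]
\end{proof}

The \textit{bisector} of two distinct points of $S$ is the great sphere of points equidistant from them.

\begin{lemma}
\label{lemma:bisector}
Let $\delta(\bx,\by)=2R$, where $0<R<\pi/2$. If $\bz\in S$ lies at distance $r$ from the bisector of $\bx$ and $\by$, on the side of $\by$, then
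\[
\delta(\bx,\bz)^2-\delta(\by,\bz)^2\geq4Rr.
\]
\end{lemma}

\begin{proof}
Write $\bx=\bm\cos R+\be\sin R$ and $\by=\bm\cos R-\be\sin R$ with $\bm,\be$ orthonormal. Then $\langle\bz,\be\rangle=-\sin r$, and so $\langle\bz,\bm\rangle\leq\cos r$. The left-hand side equals $g(a-b)-g(a+b)$, where
\[
g=\arccos^2,\qquad a=\langle\bz,\bm\rangle\cos R\leq\cos R\cos r,\qquad b=\sin R\sin r\geq0.
\]
The function $g$ is convex on $[-1,1]$, because $g'(\cos\theta)=-2\theta/\sin\theta$ decreases in $\theta\in(0,\pi)$. Hence $g(a-b)-g(a+b)$ is non-increasing in $a$. At $a=\cos R\cos r$, it equals $(R+r)^2-(R-r)^2=4Rr$.
\end{proof}

Now let $D_1,\dots,D_n$ be caps with centers $\bu_1,\dots,\bu_n$ and positive radii $\alpha_1,\dots,\alpha_n$ of sum $\alpha<\pi/2$. Fix $R$ with $\alpha<R<\pi/2$, and put
\[
F(\bx,\by)=\sum_{i=1}^n\alpha_i\min\big\{\delta(\bx,\bu_i)^2,\ \delta(\by,\bu_i)^2\big\}.
\]
Call a pair $(\bx,\by)$ \textit{optimal} if it minimizes $F$ among the pairs of points of $S$ at distance $2R$. Optimal pairs exist by compactness. The next statement does not assume non-separability.

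\begin{theorem}
\label{theorem:optimal}
The bisector of every optimal pair is avoiding for $D_1,\dots,D_n$.
\end{theorem}

\begin{proof}[Theorem~\ref{theorem:optimal} implies Theorem~\ref{theorem:main}]
We may assume that the radii are positive: enlarging all of them by a small $\varepsilon$ preserves non-separability, and we can let $\varepsilon\to0$ by compactness. Let $\bc\in S$ minimize
\[
G(\bc)=\sum_{i=1}^n\alpha_i\,\delta(\bc,\bu_i)^2.
\]
We show that every point $\bz$ of every cap $D_i$ satisfies $\delta(\bc,\bz)\leq\alpha$.

Take an optimal pair $(\bx,\by)$. By Theorem~\ref{theorem:optimal} and non-separability, all the caps lie on one side of its bisector, say on the side of $\bx$. Thus, for \textit{every} point $\by'$ at distance $2R$ from $\bc$,
\[
F(\bc,\by')\leq G(\bc)\leq G(\bx)=F(\bx,\by).
\]
So $(\bc,\by')$ is optimal too, and equality holds throughout. The equality $F(\bc,\by')=G(\bc)$ means that $\delta(\bc,\bu_i)\leq\delta(\by',\bu_i)$ for all $i$. By Theorem~\ref{theorem:optimal}, the whole cap $D_i$ then lies strictly on the side of $\bc$, that is, $\delta(\bc,\bz)<\delta(\by',\bz)$.

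Choose $\by'$ on a great semicircle that starts at $\bc$ and contains $\bz$. The last inequality becomes $\delta(\bc,\bz)<|2R-\delta(\bc,\bz)|$, which forces $\delta(\bc,\bz)<R$. Since $\bc$ does not depend on $R$, we can let $R\to\alpha$.
\end{proof}

It remains to show that a pair whose bisector meets a cap can be improved. We rotate that cap just across the bisector and reassign it to the other point of the pair.

\begin{proof}[Proof of Theorem~\ref{theorem:optimal}]
Suppose that the bisector of an optimal pair $(\bx,\by)$ meets $D_1$. For each $i$, let $\bp_i\in\{\bx,\by\}$ be a point of the pair nearest to $\bu_i$. By symmetry, we may assume that $\bp_1=\bx$. Then
\[
\bu_1=\bv\cos\varphi+\be\sin\varphi,\qquad 0\leq\varphi\leq\alpha_1,
\]
where $\bv$ lies on the bisector and $\be$ is its unit normal pointing to the side of $\bx$. Let $\rho_t$ be the rotation in the plane spanned by $\bv$ and $\be$ for which $\rho_t\bu_1=\bv\cos(\varphi-t)+\be\sin(\varphi-t)$. Put
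\[
f(t)=\sum_{i=1}^n\alpha_i\,\delta(\bp_i,\rho_t\bu_i)^2=\sum_{i=1}^n\alpha_i\,\delta(\rho_{-t}\bp_i,\bu_i)^2.
\]
By optimality, the definition of $F$, and Lemma~\ref{lemma:rotation}, there is $\lambda\in\mathbb R$ such that
\[
f(0)=F(\bx,\by)\leq F(\rho_{-t}\bx,\rho_{-t}\by)\leq f(t)\leq f(0)+\lambda t+\alpha t^2\quad\text{for all }t\in\mathbb R.
\]
Taking small $t$ of both signs, we get $\lambda=0$.

Now let $t=\varphi+\alpha_1\leq2\alpha_1$. The point $\rho_t\bu_1$ lies at distance $\alpha_1$ from the bisector, on the side of $\by$. By Lemma~\ref{lemma:bisector}, replacing $\bp_1=\bx$ by $\by$ lowers the sum $f(t)$ by at least $\alpha_1\cdot4R\alpha_1$. Therefore
\[
F(\rho_{-t}\bx,\rho_{-t}\by)\leq f(t)-4R\alpha_1^2\leq f(0)+4\alpha\alpha_1^2-4R\alpha_1^2<F(\bx,\by),
\]
which contradicts optimality.
\end{proof}

\section{Discussion}

We begin by comparing the proof with its predecessors.

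\begin{remark*}
In Euclidean space, with translations in place of rotations, the same argument proves Theorem~\ref{theorem:goodman}, and the minimizer of $G$ is the point used by Goodman and Goodman. There, for the pair $\bm\pm R\be$, the minimum in the definition of $F$ equals
\[
|\bu_i-\bm|^2+R^2-2R\,|\langle\bu_i-\bm,\be\rangle|,
\]
so choosing the nearer point amounts to choosing a sign, as in Bang's lemma. Moving $\by'$ around $\bc$ is the counterpart of a step in~\cite{Pol}, where the set of signed sums is translated while two opposite sums remain farthest from the origin.

The gain comes from using squared spherical distances. The proofs in \cite{JP,Pol} work with the vectors $\sum\pm\sin\alpha_i\,\bu_i$, which can be longer than $\sin\alpha$, and they merge caps whenever this happens. In our proof, the coefficient of $t^2$ in the bound for $f(t)$ is $\alpha$ for every configuration, so nothing has to be merged.
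\end{remark*}

Theorem~\ref{theorem:optimal} also gives Theorem~\ref{theorem:zones} at once. Given zones of total width less than $\pi$, we may assume that their widths $2\alpha_i$ are positive. Center a cap of radius $\alpha_i$ at a pole of the $i$-th zone. A point of $S$ lies in this zone exactly when the great sphere orthogonal to it meets this cap. Hence a pole of the bisector of an optimal pair lies in none of the zones.

Finally, the two conjectures at the end of~\cite{Pol} involve the inradii of general convex spherical domains. We do not know whether a least squares functional can be adapted to them.

\end{document}
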